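\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\priors}{\mathcal{R}}
\newcommand{\ns}[1]{{}^{*}{#1}}
\newcommand{\stdD}{{}^{\sigma}\mathcal{D}}

\title[Admissibility with infinitesimals: a short proof]
{A short proof that admissibility is Bayes optimality with infinitesimals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duanmu, Roy and Schrittesser showed that an admissible member of a convex set of
decision procedures is Bayes, among the standard procedures, for a hyperfinitely
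supported prior that gives positive mass to every standard parameter value. We
give a short, self-contained proof in the same generality. It consists of an
induction on the number of competing procedures, followed by one application of
saturation. The only analytic step in the induction is taking the supremum of a
set of real numbers. No compactness argument in the space of procedures,
separation theorem, minimax theorem or finite complete class theorem is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wald's decision theory offers two basic ways to compare procedures. One can
compare their risks at each parameter value, which leads to admissibility, or
average the risks against a prior, which leads to Bayes optimality. Complete
class theorems, beginning with \cite{wald}, connect the two. The connection is
exact when there are finitely many parameter values and the procedures are the
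mixtures of a finite list: a procedure is then admissible precisely when it is
Bayes for an everywhere positive prior \cite{abb,bg}. In larger problems this
equivalence fails. Its classical substitutes are Blyth's sufficient condition
\cite{blyth} and Stein's condition \cite{stein}, which is also necessary under
regularity assumptions.

Infinitesimals restore the equivalence. Building on the treatment of extended
admissibility in \cite{dr}, Duanmu, Roy and Schrittesser
\cite[Theorem~3.2]{drs} showed that an admissible member of any convex set of
procedures is Bayes for a nonstandard prior that charges every standard
parameter value. From this they derive nonstandard forms of the conditions of
Blyth and Stein. For finite parameter spaces there are related
characterizations by hyperreal weights, due to Che, Kim, Kojima and Ryan
\cite{ckkr}, and by lexicographic priors, most recently proved by Kambhampati
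\cite{kambhampati} through repeated separation of convex sets.

The proof in \cite{drs} has three parts. A compactness lemma shows that
admissibility among the mixtures of finitely many procedures can be detected on
finitely many parameter values. The finite theorem is then quoted from Blackwell
and Girshick \cite[5.2.5]{bg}. Finally, both results are transferred to
hyperfinite sets of parameters and procedures. The first part needs some extra
care, because the lemma assumes that no mixture has the same risk function as
the given procedure, whereas the set to which it is applied contains that
procedure (see Example~\ref{ex.tie}).

\medskip

In this note the first two parts are replaced by a single induction, which never
requires the parameter space to be finite. Competitors are added one at a time.
Suppose we have a prior under which $\delta_0$ does at least as well as the
first $n-1$ competitors. If $\delta_0$ also does as well as the $n$th, we keep
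the prior. If not, we start again, using only priors under which $\delta_0$ and
the $n$th competitor tie. The prior that has just failed is what shows that
admissibility survives this restriction. Saturation then turns the finite
statement into the theorem. The whole argument is in Section~\ref{s.main}, and
the results of the first two parts above come out as corollaries in
Section~\ref{s.cons}.

The techniques have classical sources. Induction on the number of inequalities,
with passage to the kernel of the last one, is the scheme of the algebraic
proofs of Farkas' lemma; see Gale \cite{gale} and Bartl \cite{bartl}. Our choice
of a multiplier is the one-dimensional step of the Hahn--Banach theorem, and
Kneser \cite{kneser} combined a step of this kind with induction to prove the
minimax theorem. The statement of Lemma~\ref{l.cone} is not claimed as new: it
can be deduced from the separation theorem for a polyhedron and a convex set
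\cite[Theorem~20.2]{rockafellar}. The use of saturation to pass from finite to
hyperfinite problems follows \cite{dr,drs}. What this note contributes is the
direct induction, and the observation that it suffices for the theorem. None of
the results just mentioned is used in the proof.

\section{Technical background}

\subsection{Decision problems}

We work in the setting of \cite[Section~2.1]{drs}, and record the features that
matter here. A decision problem has a nonempty parameter space $\Theta$, a set
$\D$ of randomized procedures, and a set $\priors$ of priors on $\Theta$ that
includes all finitely supported ones. Singletons in $\Theta$ are measurable, as
the statement of the theorem presupposes. The loss is bounded below. For
$\theta\in\Theta$, $\delta\in\D$ and $\pi\in\priors$, both the risk
$r(\theta,\delta)$ and the Bayes risk
\[
r(\pi,\delta)=\int_\Theta r(\theta,\delta)\,\pi(\mathrm{d}\theta)
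\]
are finite. Risk functions need not be bounded, and no topology is given on
$\Theta$ or $\D$.

The set $\D$ is \emph{convex} if it is closed under finite mixtures. Since risk
is expected loss, a mixture with weights $p_1,\dots,p_n$ satisfies
\begin{equation}\label{e.affine}
r\Big(\theta,\sum_i p_i\delta_i\Big)=\sum_i p_i\,r(\theta,\delta_i).
\end{equation}
A procedure $\delta$ \emph{dominates} $\delta_0$ if
$r(\theta,\delta)\le r(\theta,\delta_0)$ for all $\theta$, with strict
inequality for some $\theta$. We call $\delta_0$ \emph{admissible} among $\D$ if
no member of $\D$ dominates it.

\subsection{Nonstandard analysis}

As in \cite{drs}, fix a polysaturated nonstandard extension $x\mapsto\ns{x}$ of
a superstructure containing $\R$ and the decision problem; see \cite{lw} for an
introduction. Besides the transfer principle, we use only the following
consequence of saturation.

\begin{quote}
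(S) If a family $\mathcal F$ of subsets of a set in the superstructure has the
finite intersection property, then
$\bigcap_{A\in\mathcal F}\ns{A}\neq\emptyset$.
\end{quote}

We apply (S) once, to a family with at most $|\Theta|+|\D|$ members. Hence
$\kappa$-saturation for any $\kappa>|\Theta|+|\D|$ would also suffice.

\section{Admissibility and hyperpriors}\label{s.main}

The following terminology is that of \cite{drs}.

\begin{definition}
A \emph{hyperprior} is an element $\Pi$ of $\ns{\priors}$. Put
$\stdD=\{\ns{\delta}:\delta\in\D\}$. For $\delta_0\in\D$, we say that
$\ns{\delta_0}$ is \emph{$\Pi$-${}^{*}$Bayes among $\stdD$} if
\[
\ns{r}(\Pi,\ns{\delta_0})\le\ns{r}(\Pi,\ns{\delta})
\qquad\text{for every }\delta\in\D .
\]
\end{definition}

The inequality is exact: no infinitesimal error is allowed. The main theorem of
\cite{drs} is the implication (a)$\Rightarrow$(c) below.

\begin{theorem}\label{t.main}
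Consider a decision problem in which $\D$ is convex, and let $\delta_0\in\D$.
The following are equivalent.
\begin{enumerate}
\item[(a)] $\delta_0$ is admissible among $\D$.
\item[(b)] For every finite $\Theta_0\subseteq\Theta$ and all
$\delta_1,\dots,\delta_n\in\D$, there is a finitely supported prior $\pi$ such
that $\pi(\{\theta\})>0$ for all $\theta\in\Theta_0$ and
$r(\pi,\delta_0)\le r(\pi,\delta_i)$ for $i=1,\dots,n$.
\item[(c)] There is a hyperprior $\Pi$ with hyperfinite support such that
$\Pi(\{\ns{\theta}\})>0$ for every $\theta\in\Theta$ and $\ns{\delta_0}$ is
$\Pi$-${}^{*}$Bayes among $\stdD$.
\end{enumerate}
\end{theorem}

We first carry out the induction, which involves only standard notions, and then
deduce the theorem.

\subsection{Satisfying finitely many inequalities on a cone}

A \emph{cone} will mean a nonempty subset of a real vector space that is closed
under addition and under multiplication by nonnegative reals. In the
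application, the cone consists of unnormalized priors, and $f_i$ is the amount
by which the Bayes risk of $\delta_i$ exceeds that of $\delta_0$.

\begin{lemma}\label{l.cone}
Let $M$ be a cone in a real vector space $V$, and let $f_1,\dots,f_n$ be linear
functionals on $V$. Assume:
\begin{quote}
\textup{(A)} Every nonnegative linear combination of $f_1,\dots,f_n$ that is
$\le 0$ on $M$ vanishes on $M$.
\end{quote}
Then for every $x\in M$ there is $y\in x+M$ with $f_i(y)\ge0$ for
$i=1,\dots,n$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all cones at once. If $n=0$, take $y=x$. Let
$n\ge1$ and write $f=f_n$. Since (A) also holds for $f_1,\dots,f_{n-1}$, there
is $z\in x+M$ with $f_i(z)\ge0$ for all $i<n$. If $f(z)\ge0$, take $y=z$.

Suppose that $f(z)<0$. By (A), $f$ also takes a positive value on $M$, so by
scaling the set $M_s=\{m\in M: f(m)=s\}$ is nonempty for every $s\in\R$.

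We claim that (A) holds for $f_1,\dots,f_{n-1}$ on the cone $M_0$. Let $g$ be a
nonnegative combination of these functionals with $g\le0$ on $M_0$. For
$a\in M_1$ and $b\in M_{-1}$ we have $a+b\in M_0$, and so $g(b)\le-g(a)$. Hence
$t=\sup_{b\in M_{-1}}g(b)$ is finite, and
\[
g(b)\le t\le-g(a)\qquad\text{for all }a\in M_1,\ b\in M_{-1}.
\]
Thus $g+tf\le0$ on $M_{-1}\cup M_0\cup M_1$, and by scaling on all of $M$.
Moreover $t\ge g(z)/|f(z)|\ge0$, by the choice of $z$. So (A) applies to $g+tf$,
which therefore vanishes on $M$. In particular $g$ vanishes on $M_0$, as
claimed.

Add an element of $M_{-f(z)}$ to $z$ to obtain a point $x'\in(x+M)\cap M_0$. The
induction hypothesis for $M_0$ gives $y\in x'+M_0$ with $f_i(y)\ge0$ for all
$i<n$. Then $y\in x+M$ and $f_n(y)=0$.
\end{proof}

\subsection{From finitely supported priors to a hyperprior}

\begin{proof}[Proof of Theorem~\ref{t.main}]
(a)$\Rightarrow$(b). We may assume $\Theta_0\neq\emptyset$. Let $V$ be the space
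of finitely supported functions $m\colon\Theta\to\R$, let $M$ be the cone of
nonnegative ones, and put
\[
f_i(m)=\sum_{\theta}m(\theta)\big(r(\theta,\delta_i)-r(\theta,\delta_0)\big).
\]
To check (A), let $g=\sum_i\lambda_if_i$ be $\le0$ on $M$, where all
$\lambda_i\ge0$. If every $\lambda_i$ is zero, then $g=0$. Otherwise we may
rescale so that $\sum_i\lambda_i=1$. Then $\delta=\sum_i\lambda_i\delta_i$ lies
in $\D$, and by \eqref{e.affine}
\[
r(\theta,\delta)-r(\theta,\delta_0)=g(1_{\{\theta\}})\le0
\qquad\text{for every }\theta\in\Theta .
\]
Admissibility forces equality for every $\theta$, so $g=0$.

Lemma~\ref{l.cone} with $x=1_{\Theta_0}$ now gives a finitely supported
$y\ge1_{\Theta_0}$ with $f_i(y)\ge0$ for all $i$. Take $\pi$ to be $y$ divided
by its total mass.

\smallskip
(b)$\Rightarrow$(c). Let $\priors_0\subseteq\priors$ be the set of finitely
supported priors. For $\theta\in\Theta$ and $\delta\in\D$, put
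\[
A_\theta=\{\pi\in\priors_0:\pi(\{\theta\})>0\},\qquad
B_\delta=\{\pi\in\priors_0:r(\pi,\delta_0)\le r(\pi,\delta)\}.
\]
Statement (b) says that these sets have the finite intersection property. By
(S), some $\Pi$ belongs to every $\ns{A_\theta}$ and every $\ns{B_\delta}$. By
transfer, $\Pi$ is a hyperprior with hyperfinite support,
$\Pi(\{\ns{\theta}\})>0$ for every $\theta\in\Theta$, and
$\ns{r}(\Pi,\ns{\delta_0})\le\ns{r}(\Pi,\ns{\delta})$ for every $\delta\in\D$.

\smallskip
(c)$\Rightarrow$(a). Suppose that $\delta\in\D$ dominates $\delta_0$, with
strict inequality at $\theta$. Then $r(\pi,\delta)<r(\pi,\delta_0)$ for every
$\pi\in\priors$ with $\pi(\{\theta\})>0$. Transferring this statement and
applying it to $\Pi$ contradicts (c).
\end{proof}

\section{Consequences and an example}\label{s.cons}

\subsection{The finite results}

The two standard ingredients of the proof in \cite{drs} can be read off from
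(a)$\Rightarrow$(b). Part (i) below is the theorem quoted there from \cite{bg}.
Part (ii) is the form of the compactness lemma that their argument requires. It
allows $\delta_0$ to lie in the convex hull.

\begin{corollary}\label{c.finite}
Let $\D$ be the convex hull of $\delta_1,\dots,\delta_n$, and let
$\delta_0\in\D$ be admissible among $\D$.
\begin{enumerate}
\item[(i)] If $\Theta$ is finite, then $\delta_0$ is Bayes among $\D$ for a
prior that is positive at every point.
\item[(ii)] For arbitrary $\Theta$, there is a nonempty finite
$S\subseteq\Theta$ such that $\delta_0$ remains admissible among $\D$ when the
parameter space is restricted to $S$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{e.affine}, $\delta_0$ is Bayes among all of $\D$ for any prior $\pi$
supplied by Theorem~\ref{t.main}(b). For (i), take $\Theta_0=\Theta$. For (ii),
let $S$ be the support of $\pi$. A procedure dominating $\delta_0$ on $S$ would
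have strictly smaller Bayes risk under $\pi$.
\end{proof}

\subsection{Ties}

The last example shows why the induction aims for a tie with the new competitor
and not for a strict advantage.

\begin{example}\label{ex.tie}
Let $\Theta=\{1,2\}$, and let $\D$ consist of the mixtures of two procedures
$\delta_1,\delta_2$ with risk vectors $(0,2)$ and $(2,0)$. The procedure
$\delta_0=\frac12\delta_1+\frac12\delta_2$ is admissible. Here $f_2=-f_1$, so no
prior makes $\delta_0$ strictly better than both competitors, and $\delta_0$ is
Bayes only for the uniform prior. Also, $\delta_0$ stays in the convex hull when
it is left off the list of procedures, so leaving it off does not secure the
hypothesis of \cite[Lemma~3.3]{drs}. Lemma~\ref{l.cone} needs no separate
treatment of this situation, since condition (A) allows a nontrivial combination
of the $f_i$ to vanish.
\end{example}

\end{document}
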